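\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title[KMS bundles of minimal homeomorphisms]{KMS bundles on the crossed product $C^*$-algebra of a minimal homeomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a minimal homeomorphism of an infinite compact metric space $X$. A continuous function $F:X\to\mathbb R$ determines a flow $\alpha^F$ on $C(X)\rtimes_\phi\mathbb Z$, and Christensen and Thomsen have shown that the inverse temperatures of its KMS states form one of the sets $\{0\}$ and $\mathbb R$. We prove that nothing else restricts the dependence of the KMS states on the temperature. A proper simplex bundle is the KMS bundle of some $\alpha^F$ if and only if its fibre over $0$ is the simplex of $\phi$-invariant measures and its range is $\{0\}$ or $\mathbb R$. The bundles with range $\mathbb R$ are realized for every free minimal action of an infinite finitely generated group of subexponential growth, and among amenable groups this growth condition is also necessary.
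\end{abstract}

\maketitle

\section{Introduction}

A flow on a unital $C^*$-algebra has a Choquet simplex of $\beta$-KMS states for each real number $\beta$. Together these simplices form a bundle over the real line, the KMS bundle, which records all phase transitions of the flow. For separable algebras the bundles that occur are exactly the proper simplex bundles, cf. \cite{BEK,ET}. It is natural to ask how much of this freedom is left when both the algebra and the flow come from a dynamical system.

Christensen and Thomsen studied this in \cite{CT} for a homeomorphism $\phi$ of a compact metric space $X$ and the flows $\alpha^F$ on $C(X)\rtimes_\phi\mathbb Z$ given by
$$
\alpha^F_t(fU)=fUe^{-itF},
$$
where the potential $F:X\to\mathbb R$ is continuous. Their main result concerns the KMS spectrum, the set of $\beta$ for which there is a $\beta$-KMS state. It is one of the sets
\begin{equation}\label{four}
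\{0\},\qquad [0,\infty),\qquad (-\infty,0],\qquad \mathbb R,
\end{equation}
and it is $\{0\}$ or $\mathbb R$ when $\phi$ is minimal. Extending examples of Douady and Yoccoz, \cite{DY}, they also constructed potentials for which finitely many extremal KMS states appear at prescribed temperatures. They left open how the simplices can vary with $\beta$ in general. Christensen and Vaes then showed that the list \eqref{four} is valid for all groups of subexponential growth, while certain wreath products admit any closed set containing $0$ as a KMS spectrum, \cite{CV}.

Here we determine the whole bundle for every minimal homeomorphism of an infinite space. The fibre over $0$ must be the simplex of invariant measures, and the spectrum must be $\{0\}$ or $\mathbb R$. Every proper simplex bundle with these two properties is the KMS bundle of some $\alpha^F$, cf. Theorem \ref{Z}. For an irrational rotation, for example, the set of $\beta$ with more than one $\beta$-KMS state can be any $F_\sigma$-subset of $\mathbb R\setminus\{0\}$, cf. Corollary \ref{Fsigma}. Homeomorphisms that are not minimal allow also the two half-lines, and there the answer is the opposite one. Over the open half-line the bundle is trivial, with a Bauer simplex as fibre, cf. Theorem \ref{half}.

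Prescribed families of KMS simplices have been realized on the CAR algebra by Thomsen, \cite{Th}. Prescribed bundles have been realized on simple AF algebras by Elliott and Thomsen, \cite{ET}, and on other classifiable algebras in \cite{EST,N}. Elliott and Sato did this for all unital separable $\mathcal Z$-absorbing algebras with a unique trace, including the irrational rotation algebras, \cite{ES}. These results on bundles rest on classification theory, and the flows they give are not required to fix $C(X)$. Our construction is dynamical and needs no regularity of the algebra. It applies, for instance, to the crossed products of Giol and Kerr, \cite{GK}, which do not absorb $\mathcal Z$.

The construction works for free minimal actions of any infinite finitely generated group of subexponential growth, cf. Theorem \ref{main}, and we show that this is its exact range. Every finitely generated amenable group of exponential growth has a free minimal action for which the realization fails. Moreover, every finitely generated group of exponential growth has a KMS spectrum outside the list \eqref{four}, which is the converse of the theorem of Christensen and Vaes for such groups. For finitely generated amenable groups, rigidity of the spectrum and flexibility of the bundle are therefore equivalent, cf. Theorem \ref{sharp}. For groups other than $\mathbb Z$ we do not classify the bundles whose range is a half-line, and we do not determine all the spectra of a given group of exponential growth.

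The proof of Theorem \ref{main} is an approximate intertwining in the manner of Elliott. The bundle is approximated by bundles of finite dimensional simplices, whose vertices are represented by Gibbs measures on long pieces of orbits. By minimality these pieces recur everywhere. A small change of the potential raises or lowers their occurrences until they carry almost all the mass, in proportions that depend on $\beta$ in a prescribed way. As in \cite{BEH,CV}, this dependence is produced by quotients of exponential sums.

\section{The flows and their KMS bundles}

Throughout, $G$ is an infinite group with a finite symmetric generating set $\Sigma$. We write $|g|$ for the word length, $B_r=\{g:|g|\le r\}$, and
$$
\Gamma(t)=\sum_{g\in G}e^{-t|g|}.
$$
The growth of $G$ is subexponential when $\Gamma(t)<\infty$ for all $t>0$, and exponential otherwise. Let $G$ act on a compact metric space $X$. We denote by $M(X)$ the Borel probability measures on $X$ and by $M_G(X)$ the invariant ones. Functions are real-valued, and $m(f)=\int f\,\mathrm dm$.

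\subsection{Conformal measures}

A \emph{cocycle} is a continuous map $\Omega:G\times X\to\mathbb R$ with $\Omega(gh,x)=\Omega(g,hx)+\Omega(h,x)$. Set $\|\Omega\|=\max_{s\in\Sigma}\|\Omega(s,\cdot)\|_\infty$, so that $|\Omega(g,x)|\le |g|\,\|\Omega\|$. The \emph{coboundary} of $H\in C(X)$ is $\nabla H(g,x)=H(gx)-H(x)$. A cocycle defines a flow on $C(X)\rtimes_rG$ by
$$
\alpha^\Omega_t(fU_g)=fU_ge^{-it\Omega(g,\cdot)} .
$$
This flow is approximately inner when $\Omega$ is a limit of coboundaries. For $G=\mathbb Z$ the cocycles are the Birkhoff sums $\Omega(k,\cdot)=S_k(F)$ of the potential $F=\Omega(1,\cdot)$, and $\alpha^\Omega=\alpha^F$.

A measure $m\in M(X)$ is \emph{$\beta$-conformal} when
$$
\int_X f(gx)e^{\beta\Omega(g,x)}\,\mathrm dm(x)=m(f)\qquad\text{for all } f\in C(X),\ g\in G .
$$
We use the following facts from Section 2 of \cite{CV}. A $\beta$-KMS state restricts to a $\beta$-conformal measure $m$ on $X$. Every such $m$ arises from the $\beta$-KMS state $m\circ E$, where $E$ is the canonical conditional expectation onto $C(X)$. If $m$ is concentrated on points with trivial isotropy, then $m\circ E$ is the only $\beta$-KMS state that extends $m$.

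\subsection{Simplex bundles}

Let $S$ be a second countable locally compact Hausdorff space and $\pi:S\to\mathbb R$ a continuous map whose fibres are metrizable Choquet simplices, possibly empty. Let $\mathcal A(S)$ be the space of continuous functions on $S$ that are affine on each fibre. Following \cite{ET}, $(S,\pi)$ is a \emph{proper simplex bundle} when $\pi$ is proper and $\mathcal A(S)$ separates points. An isomorphism of bundles is a homeomorphism over $\mathbb R$ which is affine on the fibres.

The pairs $(\omega,\beta)$, where $\omega$ is a $\beta$-KMS state, form a proper simplex bundle, the \emph{KMS bundle}. For a free action we identify the KMS bundle of $\alpha^\Omega$ with
$$
S^\Omega=\{(m,\beta)\in M(X)\times\mathbb R:\ m\text{ is $\beta$-conformal}\}.
$$
Its fibre over $0$ is $M_G(X)$.

The restrictions of $\mathcal A(S)$ to a fibre contain the constants and separate points, so they are dense among the continuous affine functions on that fibre. A bundle need not have continuous sections, and the next lemma provides a substitute.

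\begin{lemma}\label{approx}
Let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=\mathbb R$, let $\mathcal G\subseteq\mathcal A(S)$ be finite, and let $R,\tau>0$. There are non-negative $p_1,\dots,p_d\in\mathcal A(S)$ with sum $1$, and continuous paths $\sigma_j(\beta)$, $|\beta|\le R$, $1\le j\le d$, of probability measures on a finite subset of $S$, such that
\begin{itemize}
\item[i)] $\big|a(\omega)-\sum_jp_j(\omega)\,\sigma_j(\beta)(a)\big|\le\tau$ when $a\in\mathcal G$ and $\beta=\pi(\omega)\in[-R,R]$,
\item[ii)] $\sigma_j(\beta)$ is concentrated on $\pi^{-1}([\beta-\tau,\beta+\tau])$, and
\item[iii)] $\sigma_j(0)$ is the Dirac measure at an extreme point of $\pi^{-1}(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t\in[-R,R]$. By a theorem of Lazar and Lindenstrauss, \cite{LL}, a metrizable Choquet simplex is an inverse limit of finite dimensional simplices with affine surjections as connecting maps. Hence there is a continuous affine surjection $(c_1,\dots,c_k)$ of $\pi^{-1}(t)$ onto a standard simplex such that each $a\in\mathcal G$ is within $\tau/3$ of a linear combination of the $c_i$ on $\pi^{-1}(t)$. Choose an extreme point $\omega_{t,i}$ in the closed face $\{c_i=1\}$. Then $|a-\sum_ia(\omega_{t,i})c_i|<\tau$ on $\pi^{-1}(t)$.

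Make the $c_i$ strictly positive by a small perturbation, and approximate them by $c_{t,i}\in\mathcal A(S)$ with $\sum_ic_{t,i}=1$. As $\pi$ is proper, there is an open interval $U_t\ni t$ of length less than $\tau$ such that
$$
c_{t,i}>0\quad\text{and}\quad\Big|a-\sum_ia(\omega_{t,i})c_{t,i}\Big|<\tau\qquad\text{on }\pi^{-1}(U_t).
$$
We arrange that $0\notin U_t$ when $t\ne0$. Pass to a finite subcover of $[-R,R]$, and choose continuous $\chi_t,\psi_t:\mathbb R\to[0,1]$ with compact support in $U_t$ such that $\psi_t=1$ on the support of $\chi_t$, and $\sum_t\chi_t\le1$ with equality on $[-R,R]$. For $j=(t,i)$ set
$$
p_j=(\chi_t\circ\pi)\,c_{t,i},\qquad
\sigma_j(\beta)=\psi_t(\beta)\delta_{\omega_{t,i}}+(1-\psi_t(\beta))\sum_{t'}\chi_{t'}(\beta)\delta_{\omega_{t',1}},
$$
and add $1-\sum_t\chi_t\circ\pi$ to one of the $p_j$. Then ii) and iii) hold. So does i), because $\sigma_j(\beta)=\delta_{\omega_{t,i}}$ whenever $\chi_t(\beta)\ne0$.
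\end{proof}

\section{Flows with a missing inverse temperature}

In this section $G=\mathbb Z$ and $\phi$ is an arbitrary homeomorphism. The assertions about the KMS spectrum in the next theorem are due to Christensen and Thomsen, \cite{CT}. What we add is the description of the bundle.

\begin{thm}\label{half}
Assume that $\alpha^F$ has no $\beta_0$-KMS state for some $\beta_0<0$. Then it has no $\beta$-KMS state for any $\beta<0$, and there is a compact metrizable space $Q$ such that the part of the KMS bundle over $(0,\infty)$ is isomorphic to $M(Q)\times(0,\infty)$. If $\phi$ is minimal, $Q$ is empty.
\end{thm}

\begin{proof}
No probability measure annihilates all the functions $(h\circ\phi)e^{\beta_0F}-h$ with $h\in C(X)$. By the Hahn--Banach theorem we can therefore choose $h$ with
$$
(h\circ\phi)e^{\beta_0F}-h\ge1 .
$$
Fix $x$, and set $w_k=e^{\beta_0S_k(F)(x)}$ and $\gamma_k=h(\phi^kx)w_k$. Then $\gamma_{k+1}-\gamma_k\ge w_k$, and $w_k\ge c\max\{|\gamma_k|,|\gamma_{k+1}|\}$ for a constant $c>0$. So $\gamma_k$ grows exponentially as $k\to\infty$ if $h(x)\ge0$, and $-\gamma_k$ grows exponentially as $k\to-\infty$ if $h(x)\le 0$. Thus there are $a,C>0$, independent of $x$, such that
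\begin{equation}\label{decay}
S_k(F)(x)\le C-a|k|\qquad\text{whenever }kh(x)\ge0 .
\end{equation}
A $\beta$-conformal measure satisfies $m(e^{\beta S_k(F)})=1$. For $\beta<0$ this and \eqref{decay} would give $m(\{h\ge0\})=m(\{h\le0\})=0$, which is impossible.

Let $X_\pm$ be the closed invariant set of points along whose orbit $\pm h\ge0$, and let $Y=X\setminus(X_+\cup X_-)$. Note that $h(x)\ge0$ implies $h(\phi x)>0$. So $Y$ contains no periodic points, and each orbit in $Y$ meets $D_0=\{h\le0<h\circ\phi\}$ exactly once. The compact set $D=\{h\le0\le h\circ\phi\}$ is contained in $Y$. Let $Q$ be the quotient of $D$ in which points of the same orbit are identified. For $\beta>0$ it follows from \eqref{decay} that
$$
\sum_{k\in\mathbb Z}e^{\beta S_k(F)(x)}\delta_{\phi^kx}
$$
converges uniformly for $x\in D$, and locally uniformly in $\beta$. Its normalization $m_{q,\beta}$ is $\beta$-conformal, depends only on the class $q\in Q$ of $x$, and is continuous in $(q,\beta)$. The map $q\mapsto m_{q,1}$ is injective, so $Q$ is metrizable, and $D_0\to Q$ is a Borel isomorphism.

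Let $m$ be $\beta$-conformal with $\beta>0$. Then $m(X_\pm)=\int_{X_\pm}e^{\beta S_k(F)}\,\mathrm dm$, which tends to $0$ as $k\to\pm\infty$. Hence $m$ is concentrated on $Y=\bigsqcup_k\phi^k(D_0)$. It is therefore determined by its restriction to $D_0$, and $m=\int m_{q,\beta}\,\mathrm d\rho(q)$ for a unique $\rho\in M(Q)$. Also, $m$ extends to only one $\beta$-KMS state. The map $(\rho,\beta)\mapsto(m,\beta)$ is continuous and proper, so it is the required isomorphism.

Finally, if $Y\neq\emptyset$, then the $\omega$-limit set of a point of $D$ lies in $X_+$. So $X_+$ is non-empty and different from $X$, and $\phi$ is not minimal.
\end{proof}

The case $\beta_0>0$ follows by replacing $F$ with $-F$. Every non-empty $Q$ occurs: let $\phi$ shift the second coordinate of $Q\times(\mathbb Z\cup\{\pm\infty\})$, and let $F(q,k)$ be $1$ for $k<0$ and $-1$ for $k\ge0$.

\section{KMS bundles of all shapes}

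\begin{thm}\label{main}
Assume that $G$ has subexponential growth and that the action on $X$ is free and minimal. Let $(S,\pi)$ be a proper simplex bundle with $\pi(S)=\mathbb R$, and let $\theta:\pi^{-1}(0)\to M_G(X)$ be an affine homeomorphism. For all $H\in C(X)$ and $\epsilon>0$ there is a cocycle $\Omega$, which is a limit of coboundaries and satisfies $\|\Omega-\nabla H\|\le\epsilon$, such that $\theta$ extends to an isomorphism of $(S,\pi)$ onto the KMS bundle of $\alpha^\Omega$.
\end{thm}

We first draw the consequences for a single homeomorphism.

\begin{thm}\label{Z}
Let $\phi$ be a minimal homeomorphism of an infinite compact metric space $X$, and let $(S,\pi)$ be a proper simplex bundle. The following are equivalent:
\begin{itemize}
\item[1)] $(S,\pi)$ is isomorphic to the KMS bundle of $\alpha^F$ for some continuous $F:X\to\mathbb R$.
\item[2)] $\pi^{-1}(0)$ is affinely homeomorphic to the simplex of $\phi$-invariant probability measures, and $\pi(S)$ is $\{0\}$ or $\mathbb R$.
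\end{itemize}
\end{thm}

\begin{proof}
The action is free, so $1)\Rightarrow2)$ follows from Theorem \ref{half}. For the converse take $F=1$ when $\pi(S)=\{0\}$, and apply Theorem \ref{main} when $\pi(S)=\mathbb R$.
\end{proof}

\begin{cor}\label{Fsigma}
Assume in addition that $\phi$ is uniquely ergodic, and let $\Lambda\subseteq\mathbb R$. There is a potential $F$ such that $\alpha^F$ has more than one $\beta$-KMS state for $\beta\in\Lambda$, and exactly one for $\beta\notin\Lambda$, if and only if $\Lambda$ is an $F_\sigma$-set not containing $0$.
\end{cor}

\begin{proof}
In a fixed metric on $M(X)$, the set of $\beta$ for which the fibre has diameter at least $1/n$ is closed. This gives necessity. Conversely, let $\Lambda=\bigcup_n\Lambda_n$ with $\Lambda_n$ closed. Apply Theorem \ref{Z} to the bundle of all $(t,\beta)\in[0,1]^{\mathbb N}\times\mathbb R$ such that $\sum_nt_n\le1$ and $t_n=0$ whenever $\beta\notin\Lambda_n$.
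\end{proof}

\subsection{The inductive step}

In the rest of this section, and in Appendix \ref{app}, $G$ has subexponential growth and the action is free and minimal. The symbol $O(t)$ denotes a number of absolute value at most $Ct$, where $C$ is a \emph{universal} constant.

For $\lambda\in M(X)$ and $h\in C(X)$ set $\lambda^h=e^h\lambda/\lambda(e^h)$. We call $\lambda$ \emph{$\kappa$-invariant} when $\|s\lambda-\lambda\|\le\kappa$ for all $s\in\Sigma$. In that case
\begin{equation}\label{inv}
|\lambda(f\circ g)-\lambda(f)|\le\kappa\,|g|\,\|f\|_\infty
\end{equation}
for all bounded Borel functions $f$ and all $g \in G$.

A \emph{patch} is a non-empty finite subset $W$ of an orbit, and $\lambda_W$ is the uniform probability measure on $W$. Set $\partial W=\{y\in W:\Sigma y\not\subseteq W\}$. The patch is \emph{$\kappa$-F\o lner} when $|\partial W|\le\kappa|W|$, and then $\lambda_W$ is $2\kappa$-invariant. Since $G$ is amenable, such patches exist in every orbit for every $\kappa>0$.

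\begin{prop}\label{step}
Let $R\ge1$, $M\ge0$ and $\epsilon,\eta,\tau\in(0,1)$, with $\eta M\le\tau$. Let there be given
\begin{itemize}
\item $H\in C(X)$ with $\|H\|_\infty\le M$, and a finite subset $\mathcal F$ of the unit ball of $C(X)$,
\item disjoint patches $W_1,\dots,W_d$ that are $\tau e^{-2RM}\Gamma(\epsilon\eta)^{-1}$-F\o lner,
\item ergodic measures $\nu_1,\dots,\nu_{d'}\in M_G(X)$, and
\item continuous $P_{ji}:[-R,R]\to[0,1]$, for $j\le d'$ and $i\le d$, with $\sum_iP_{ji}=1$.
\end{itemize}
There are $M',\epsilon'>0$ with the following property. For every $\kappa>0$ there are $H'\in C(X)$, with $\|H'\|_\infty\le M'$ and $\|\nabla H'-\nabla H\|\le2\epsilon$, and disjoint $\kappa$-F\o lner patches $W'_1,\dots,W'_{d'}$, such that the measures
$$
\mu_i(\beta)=\lambda_{W_i}^{\beta H},\qquad\mu_j'(\beta)=\lambda_{W'_j}^{\beta H'}
$$
satisfy the following for all $f\in\mathcal F$.
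\begin{itemize}
\item[a)] $\mu_j'(0)(f)=\nu_j(f)+O(\tau)$.
\item[b)] For $|\beta|\le R$ there is a $t\in[0,1]$, with $t=0$ if $|\beta|\ge3\eta$, such that
$$
\mu'_j(\beta)(f)=t\,\nu_j(f)+(1-t)\sum_iP_{ji}(\beta)\,\mu_i(\beta)(f)+O(\tau).
$$
\item[c)] If $7\eta\le|\beta|\le R$ and $\lambda\in M(X)$ is $\epsilon'$-invariant, there is a convex combination $\mu$ of the $\mu_i(\beta)$, independent of $f$, with $\lambda^{\beta H'}(f)=\mu(f)+O(\tau)$.
\end{itemize}
\end{prop}

It is essential that $M'$ and $\epsilon'$ do not depend on $\kappa$. The proof is given in Appendix \ref{app}.

\subsection{Proof of Theorem \ref{main}}

Identify $\pi^{-1}(0)$ with $M_G(X)$ by $\theta$, and set $\tau_n=2^{-n}$. Let $\{f_l\}$ be a dense sequence in the unit ball of $C(X)$, and let $\{a_l\}$ be a sequence in $\mathcal A(S)$ that separates points.

\emph{The recursion.} For each $n\geq 1$ we will obtain from Lemma \ref{approx}, with $R=n$, functions $p^n_i$ and paths $\sigma^n_i$, $1\le i\le d_n$. The measure $\sigma^n_i(0)$ is the Dirac measure at an ergodic $\nu^n_i\in M_G(X)$. Set
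$$
P^n_{ji}(\beta)=\sigma^{n+1}_j(\beta)(p^n_i).
$$
By including suitable functions in $\mathcal G$ and taking the tolerance small, we arrange that
\begin{gather}
\sum_i\Big|p^n_i(\omega)-\sum_jp^{n+1}_j(\omega)P^n_{ji}(\beta)\Big|\le\tau_n,\label{e1}\\
\Big|a_l(\omega)-\sum_ip^n_i(\omega)\,\sigma^n_i(\beta)(a_l)\Big|\le\tau_n,\label{e2}\\
\Big|\nu(f_l)-\sum_ip^n_i(\nu)\,\nu^n_i(f_l)\Big|\le\tau_n,\label{e3}
\end{gather}
whenever $\beta=\pi(\omega)\in[-n,n]$, $l\le n$ and $\nu\in M_G(X)$. For \eqref{e3} we put into $\mathcal G$ approximate extensions of the functions $\nu\mapsto\nu(f_l)$.

Start with $p^1_i,\sigma^1_i$ and with $H_1=H$, $M_1=\|H\|_\infty$, $\epsilon_1=\min\{\epsilon,1\}/4$. At the beginning of step $n$, the data $p^n_i,\sigma^n_i,M_n,\epsilon_n$ have been fixed. We then make the following choices, in this order.
\begin{enumerate}
\item Choose $p^{n+1}_j$ and $\sigma^{n+1}_j$ as above, with tolerance at most $\tau_n/(1+M_n)$.
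\item Choose $0<\eta_n\le\tau_n/(1+M_n)$ such that $\sum_i|P^n_{ji}(\beta)-P^n_{ji}(0)|\le\tau_n$ for $|\beta|\le3\eta_n$ and all $j$. Set $\kappa_n=\tau_ne^{-2nM_n}\Gamma(\epsilon_n\eta_n)^{-1}$.
\item If $n\ge2$, Proposition \ref{step} was applied in step $n-1$. We now use its conclusion with $\kappa=\kappa_n$ to get $H_n$ and patches $W^n_1,\dots,W^n_{d_n}$. If $n=1$, take any $d_1$ disjoint $\kappa_1$-F\o lner patches.
\item For each $J\subseteq\{1,\dots,d_n\}$ choose a continuous $\chi^n_J:X\to[0,1]$ which is $1$ on $W^n_i$ for $i\in J$ and $0$ on $W_i^n$ for $i\notin J$. Let $\mathcal F_n$ consist of $f_1,\dots,f_n$ and all $\chi^k_J$ with $k\le n$.
\item Apply Proposition \ref{step} with $R=n$ to $M_n,\epsilon_n,\eta_n,\tau_n,H_n,\mathcal F_n$, the patches $W^n_i$, the measures $\nu^{n+1}_j$ and the functions $P^n_{ji}$. It gives $M_{n+1}=M'$ and $\epsilon_n'=\epsilon'$. Choose $0<\epsilon_{n+1}\le\epsilon_n/2$ with $e^{4n\epsilon_{n+1}}-1\le\epsilon'_n$.
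\end{enumerate}
The coboundaries $\nabla H_n$ converge to a cocycle $\Omega$ with $\|\Omega-\nabla H_n\|\le4\epsilon_n$. In particular $\|\Omega-\nabla H\|\le\epsilon$. Set $\mu^n_i(\beta)=\lambda_{W^n_i}^{\beta H_n}$. Differentiation shows that
\begin{equation}\label{lip}
\|\mu^n_i(\beta)-\mu^n_i(\beta')\|\le2M_n|\beta-\beta'| .
\end{equation}

\emph{The map.} Let $|\beta|\le n$. Assume either that $f=f_l$ with $l<n$, or that $f\in\mathcal F_n$ and $|\beta|\ge3\eta_n$. We claim that
\begin{equation}\label{e4}
\mu^{n+1}_j(\beta)(f)=\sum_iP^n_{ji}(\beta)\,\mu^n_i(\beta)(f)+O(\tau_n).
\end{equation}
For $|\beta|\ge3\eta_n$ this is b). For $|\beta|<3\eta_n$ and $f=f_l$, the choice of $\eta_n$, \eqref{lip} and a) from step $n-1$ show that the sum on the right is
$$
\sum_ip^n_i(\nu^{n+1}_j)\,\nu^n_i(f)+O(\tau_n).
$$
By \eqref{e3} this is $\nu_j^{n+1}(f)+O(\tau_n)$. So the value of $t$ in b) is immaterial, and \eqref{e4} follows.

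Define $\Theta_n:S\to M(X)$ by
$$
\Theta_n(\omega)=\sum_ip^n_i(\omega)\,\mu^n_i(\pi(\omega)).
$$
It is continuous and affine on fibres. By \eqref{e1} and \eqref{e4},
\begin{equation}\label{e5}
\Theta_{n+1}(\omega)(f)=\Theta_n(\omega)(f)+O(\tau_n)
\end{equation}
when $f$ and $\beta=\pi(\omega)$ are as in \eqref{e4}. Hence $\Theta_n$ converges in the weak* topology, uniformly on compact sets, to a continuous map $\Theta:S\to M(X)$ which is affine on fibres. By a) and \eqref{e3}, $\Theta$ is the identity on $\pi^{-1}(0)$.

For $|\beta|\le n$, $f\in C(X)$ and $g\in G$, it follows from \eqref{inv} that
$$
\Big|\mu^n_i(\beta)\big((f\circ g)\,e^{\beta\nabla H_n(g,\cdot)}-f\big)\Big|\le2\kappa_n|g|\,e^{2nM_n}\|f\|_\infty\le2\tau_n|g|\,\|f\|_\infty .
$$
Therefore $\Theta(\omega)$ is $\pi(\omega)$-conformal for $\Omega$. The map $\omega\mapsto(\Theta(\omega),\pi(\omega))$ from $S$ to $S^\Omega$ is continuous and proper. It remains to show that it is bijective over each $\beta\ne0$.

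\emph{Injectivity.} Let $k$ be so large that $3\eta_n\le|\beta|\le n$ for all $n\ge k$. By \eqref{e5},
$$
\Theta(\omega)(\chi^k_J)=\Theta_k(\omega)(\chi_J^k)+O(\tau_k)=\sum_{i\in J}p^k_i(\omega)+O(\tau_k)
$$
for all $\omega\in\pi^{-1}(\beta)$ and all $J$. If $\omega,\omega'\in\pi^{-1}(\beta)$ have the same image, it follows that $\sum_i|p^k_i(\omega)-p^k_i(\omega')|=O(\tau_k)$. Each $a_l$ is bounded on $\pi^{-1}([\beta-1,\beta+1])$, so letting $k\to\infty$ in \eqref{e2} gives $a_l(\omega)=a_l(\omega')$ for all $l$. Thus $\omega=\omega'$.

\emph{Surjectivity.} Let $m$ be $\beta$-conformal for $\Omega$. Fix $l$, and let $n>l$ be so large that $7\eta_{n+1}\le|\beta|\le n-1$. The measure $\lambda=m^{-\beta H_{n+2}}$ is $\beta$-conformal for $\Omega-\nabla H_{n+2}$, a cocycle of norm at most $4\epsilon_{n+2}$. Hence $\lambda$ is $\epsilon'_{n+1}$-invariant. Since $m=\lambda^{\beta H_{n+2}}$, property c) from step $n+1$ gives
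$$
m(f_l)\le\max_j\mu^{n+1}_j(\beta)(f_l)+O(\tau_n).
$$
The measure $\sigma^{n+1}_j(\beta)$ is concentrated on points $\omega$ with $|\pi(\omega)-\beta|\le\tau_n/(1+M_n)$. So \eqref{e4}, \eqref{lip} and \eqref{e5} yield
$$
\mu^{n+1}_j(\beta)(f_l)=\int_S\Theta(\omega)(f_l)\ \mathrm d\sigma_j^{n+1}(\beta)(\omega)+O(\tau_n).
$$
Thus $m(f_l)\le\max\{\Theta(\omega)(f_l):|\pi(\omega)-\beta|\le\tau_n\}+O(\tau_n)$. Letting $n\to\infty$ and using that $\pi$ is proper, we get
$$
m(f_l)\le\max\{\Theta(\omega)(f_l):\omega\in\pi^{-1}(\beta)\}
$$
for every $l$. By the Hahn--Banach theorem $m$ belongs to the compact convex set $\Theta(\pi^{-1}(\beta))$. \qed

\section{Groups of exponential growth}

We now show that the growth condition cannot be weakened, either in the theorem of Christensen and Vaes or in Theorem \ref{main}. The first proof uses a weighted version of the flows by which Block and Weinberger characterized non-amenability, \cite{BW}.

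\begin{prop}\label{spectrum}
If $G$ has exponential growth, there are an action of $G$ on a compact metric space and a cocycle whose KMS spectrum contains all large $\beta$, but not $1$.
\end{prop}

\begin{proof}
Lyons proved that the Cayley graph has a geodesic spanning tree whose branching number is the exponential growth rate of $G$; see \cite{Ly} or Chapter 3 of \cite{LP}. In terms of flows on the tree this gives $c,C>0$ and a random path $(\xi_n)_{n\ge0}$ in $G$ with $|\xi_n|=n$, $\xi_{n+1}\in\Sigma\xi_n$ and $\mathbb P(\xi_n=g)\le Ce^{-2cn}$ for all $n$ and $g$. Choose $L>c$ with $\Gamma(L-c)<\infty$, and set
$$
v(g)=e^{c|g|}\,\mathbb P(\xi_{|g|}=g),\qquad w(g)=\sum_{y\in G}e^{-L|gy^{-1}|}v(y).
$$
Then $w>0$, $v\le w$, $w(g)\le C\,\Gamma(L-c)e^{-c|g|}$, and $|\log w(sg)-\log w(g)|\le L$ for $s\in\Sigma$.

We claim that there are functions $J_s\ge0$ on $G$, with $J_s/w$ bounded, such that
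\begin{equation}\label{div}
w(g)=\sum_{s\in\Sigma}\big(J_s(g)-J_s(s^{-1}g)\big).
\end{equation}
Regard $J_s(g)$ as mass sent from $g$ to $sg$, so that the right hand side is the net outflow at $g$. We add two such flows. First, for all $g$ and $y$, send the mass $e^{-L|gy^{-1}|}v(y)$ from $g$ to $y$ along a geodesic. If this geodesic passes through $z$, then $|gy^{-1}|=|gz^{-1}|+|zy^{-1}|$. So the total mass through $z$ is at most $\Gamma(L)w(z)$, and the net outflow is $w-\Gamma(L)v$. Secondly, when $|z|=n$, send the mass
$$
\Gamma(L)\Big(\sum_{k=0}^ne^{ck}\Big)\mathbb P(\xi_n=z,\ \xi_{n+1}=sz)
$$
from $z$ to $sz$. This is at most a constant times $v(z)$, and the net outflow is $\Gamma(L)v$. The claim follows.

Let $X$ be the spectrum of the smallest unital $C^*$-subalgebra of $\ell^\infty(G)$ which is invariant under left translations and contains the functions $j_s=J_s/w$ and $\log w(s\,\cdot)-\log w$ for $s\in\Sigma$. Then $X$ is metrizable, $G$ maps onto a dense orbit, and $\Omega(h,g)=\log w(hg)-\log w(g)$ extends to a cocycle. For large $\beta$ the function $w^\beta$ is summable, and its normalization defines a $\beta$-conformal measure. By \eqref{div},
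$$
1=\sum_{s\in\Sigma}\big(j_s(x)-j_s(s^{-1}x)e^{\Omega(s^{-1},x)}\big)
$$
on $X$. The right hand side has integral $0$ for any $1$-conformal measure, so there is no such measure.
\end{proof}

The next example is an almost one-to-one extension in the style of Floyd and Auslander, cf. \cite{A}.

\begin{prop}\label{fail}
If $G$ is amenable and has exponential growth, there are a free minimal action on a compact metric space $X$ and a proper simplex bundle $(S,\pi)$, with $\pi(S)=\mathbb R$ and $\pi^{-1}(0)=M_G(X)$, which is not isomorphic to the KMS bundle of any $\alpha^\Omega$.
\end{prop}

\begin{proof}
Fix $\ell>0$ with $\Gamma(\ell)=\infty$. By \cite{HM}, $G$ acts freely on the Cantor set; let $Z$ be a minimal subset. Call $\mu\in M(Z)$ \emph{tame} when $\mu(gV)\le e^{\ell|g|}\mu(V)$ for all $g$ and all Borel sets $V$. If the sets $gV$, $g\in B_r$, are disjoint, then $\mu(V)\sum_{g\in B_r}e^{-\ell|g|}\le1$ for tame $\mu$. Hence there are non-empty clopen sets whose measure is arbitrarily small, uniformly over all tame $\mu$.

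We choose recursively finite sets $A_n\subseteq G$, integers $r_n\ge n$ with $A_n\subseteq B_{r_n}$, and non-empty clopen sets $V_n$, such that with $E_n=B_{r_n+2^n}V_n$:
\begin{itemize}
\item $|sA_n\triangle A_n|\le|A_n|/n$ for $s\in\Sigma$, and for each $z\in Z$ at most a tenth of the points of $A_nz$ lie in $E_1\cup\dots\cup E_{n-1}$;
\item $\mu(E_n)\le2^{-n}/20$ for all tame $\mu$.
\end{itemize}
The first condition holds for all sufficiently invariant $A_n$. Otherwise a weak* limit would be an invariant, hence tame, measure giving mass at least $1/10$ to the clopen set $E_1\cup\dots\cup E_{n-1}$.

Let $t_n\in\{0,1\}$ be the parity of $n$, and set
\begin{gather*}
\psi_n(z)=\max\big\{0,\ 1-2^{-n}\min\{|g|:gz\in B_{r_n}V_n\}\big\},\\
c_n=\sum_{k\ge n}t_k\psi_k\prod_{n\le i<k}(1-\psi_i).
\end{gather*}
The function $\psi_n$ is continuous, equals $1$ on $B_{r_n}V_n$ and vanishes off $E_n$. We have $0\le c_n\le1$ and $c_n=\psi_nt_n+(1-\psi_n)c_{n+1}$. Applying this recursion to the partial sums gives $|c_n(gz)-c_n(z)|\le2^{1-n}|g|$. Moreover, $c_1=c_n$ off $E_1\cup\dots\cup E_{n-1}$.

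The function $c_1$ is continuous on the open set $\bigcup_nB_{r_n}V_n$, which is dense by minimality. Let $Z_0$ be the dense $G_\delta$ of points whose orbits stay in this set. Let $X\subseteq Z\times[0,1]^G$ be the closure of the points $(z,(c_1(gz))_{g\in G})$ with $z\in Z_0$. The group acts by $h(z,\xi)=(hz,(\xi_{gh})_{g})$, and this action is free. It is minimal, because a non-empty closed invariant set projects onto $Z$, and there is only one point of $X$ over each $z\in Z_0$.

Let $f(z,\xi)$ be the coordinate of $\xi$ at the neutral element, and let $Y$ be the set of points of $X$ that lie over $Z\setminus\bigcup_nE_n$. As the $E_n$ are clopen, $|f(gx)-f(x)|\le2^{1-n}|g|$ for all $n$ when $x,gx\in Y$. So $f$ is constant on the intersection of each orbit with $Y$.

Let $m$ be an ergodic $\beta$-conformal measure for a cocycle with $|\beta|\,\|\Omega\|\le\ell$. Its image on $Z$ is tame, so $m(Y)\ge19/20$. By ergodicity $f$ is almost everywhere constant on $Y$. Hence
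\begin{equation}\label{var}
m(f^2)-m(f)^2\le1/20 .
\end{equation}
On the other hand, let $x_n\in X$ lie over a point of $V_n\cap Z_0$. The average of $f$ over $A_nx_n$ is within $1/10$ of $t_n$. Weak* limits along even and odd $n$ give $\nu_0,\nu_1\in M_G(X)$ with $\nu_0(f)\le1/10$ and $\nu_1(f)\ge9/10$. For $\nu=\frac12(\nu_0+\nu_1)$ we get $\nu(f^2)-\nu(f)^2\ge4/25$.

Choose a continuous path $\gamma:(0,\infty)\to M_G(X)$ such that $\gamma((0,t))$ is dense for all $t>0$, and set
$$
S=\big(M_G(X)\times\{0\}\big)\cup\{(\gamma(|\beta|),\beta):\beta\ne0\}.
$$
This is a proper simplex bundle. Suppose that it is isomorphic to $S^\Omega$. Then for each $\beta\ne0$ there is a unique $\beta$-conformal measure $m_\beta$, which is ergodic by uniqueness. Every invariant measure, and in particular $\nu$, is a limit of measures $m_{\beta_k}$ with $\beta_k\to0$. This contradicts \eqref{var}.
\end{proof}

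\begin{thm}\label{sharp}
Let $G$ be an infinite finitely generated amenable group. The following are equivalent:
\begin{itemize}
\item[1)] $G$ has subexponential growth.
\item[2)] For every action of $G$ on a compact metric space, the KMS spectrum of every $\alpha^\Omega$ is one of the sets \eqref{four}.
\item[3)] For every free minimal action of $G$ on a compact metric space $X$, every proper simplex bundle with range $\mathbb R$ and fibre $M_G(X)$ over $0$ is isomorphic to the KMS bundle of some $\alpha^\Omega$.
\end{itemize}
\end{thm}

\begin{proof}
$1)\Rightarrow2)$ is Theorem A of \cite{CV}, and $1)\Rightarrow3)$ is Theorem \ref{main}. The converses are Propositions \ref{spectrum} and \ref{fail}.
\end{proof}

\appendix

\section{Proof of Proposition \ref{step}}\label{app}

The function $H'-H$ will consist of raised and lowered plateaus, placed on approximate copies of the patches $W_i$. To keep the two kinds apart we use a slowly oscillating function. Its construction is a variant of the marker technique, cf. \cite{Li}.

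\begin{lemma}\label{wave}
For each $q\in\mathbb N$ there is a $w\in C(X)$ with $\|\nabla w\|\le1$ such that every set $B_{16(q+1)}x$ meets both $\{w\ge q\}$ and $\{w\le-q\}$.
\end{lemma}

\begin{proof}
Set $n=4(q+1)$. By freeness there is a non-empty open set $U$ with $gU\cap U=\emptyset$ for $0<|g|\le3n$. Let $\psi:X\to[0,1]$ be continuous, supported in $U$ and equal to $1$ on a non-empty open set. By minimality there is a $k$ such that every $B_kx$ meets $\{\psi=1\}$. Set
$$
h(x)=\min_{g\in G}\big(|g|+(k+1)(1-\psi(gx))\big).
$$
Every minimizing $g$ satisfies $|g|\le k$ and $gx\in U$. So $h$ is continuous and $\|\nabla h\|\le1$. Along a geodesic from $x$ to $gx$, with $g$ minimizing, $h$ decreases by exactly $1$ at each step.

Some point of $B_{3n}x$ has a minimizer of length at least $n$. Indeed, suppose that $x$ has a minimizer $g$ with $|g|<n$, and choose $g'$ with $|g'|=2n$. If $g'gx$ had a minimizer $g''$ with $|g''|<n$, then $gx$ and $g''g'gx$ would both lie in $U$, although $0<|g''g'|\le3n$. It follows that $h$ takes values $t,t-1,\dots,t-n$ on $B_{4n}x$ for some real $t$. Let $w$ be the composition of $h$ with an $n$-periodic zigzag function with slopes $\pm1$ and extreme values $\pm(q+1)$.
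\end{proof}

\subsection{Preparations}

We may assume that $1\in\mathcal F$. Write $W_i=A_ix_i$ with $x_i\in W_i$ and $A_i\subseteq G$. Choose $\ell\in\mathbb N$ such that $A_i\subseteq B_\ell$ for all $i$, and set
$$
\rho_i(g)=\min_{a\in A_i}|ga^{-1}|,\qquad Z_i(\beta)=\sum_{y\in W_i}e^{\beta H(y)} .
$$
Note that $Z_i(\beta)\ge e^{-RM}|W_i|$ for $|\beta|\le R$. If $g\notin A_i$, a minimizing $a$ satisfies $ax_i\in\partial W_i$. The F\o lner assumption therefore gives
\begin{equation}\label{tail}
e^{RM}\sum_{g\notin A_i}e^{-|\beta|\epsilon\rho_i(g)}\le e^{RM}|\partial W_i|\,\Gamma(\epsilon\eta)\le\tau Z_i(\beta)
\end{equation}
for $\eta\le|\beta|\le R$.

Choose open sets $V_i\ni x_i$ such that the sets $aV_i$, for $a\in A_i$ and $i\le d$, are mutually disjoint, and such that
\begin{equation}\label{copy}
\Big|\sum_{a\in A_i}f(ay)e^{\beta H(ay)}-Z_i(\beta)\,\mu_i(\beta)(f)\Big|\le\tau Z_i(\beta)
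\end{equation}
for $y\in V_i$, $f\in\mathcal F$ and $|\beta|\le R$. Let $\chi:X\to[0,1]$ be continuous, supported in $\bigcup_iV_i$ and equal to $1$ near each $x_i$. By minimality there is an $L\in\mathbb N$ such that every $B_Lx$ meets each of the sets $V_i\cap\{\chi=1\}$.

Regard $P_{ji}/Z_i$ as a function of $t=e^\beta/(1+e^\beta)$, and extend it to a non-negative continuous function on $[0,1]$. Approximation by Bernstein polynomials gives $N\ge1$ and numbers $v_{jik}\ge0$ such that
\begin{equation}\label{bern}
\sum_i\Big|\frac{Z_i(\beta)}{(1+e^\beta)^N}\sum_{k=0}^Nv_{jik}e^{k\beta}-P_{ji}(\beta)\Big|\le\tau
\end{equation}
for all $j$ and $|\beta|\le R$.

We now introduce a large parameter $T>N$, and set $K=T+N$. Below, $o(T)$ and the constant $C_0$ may depend on the choices made so far, but $C_0$ does not depend on $T$, and neither depends on $\kappa$, on $\beta$ or on the new patches. We will impose finitely many lower bounds on $T$, all independent of $\kappa$.

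Take $w$ from Lemma \ref{wave} with $q=\lceil K/\epsilon\rceil+\ell+L$, and set $D=16(q+1)+L$. Since $D$ grows linearly with $T$, we have $|B_D|=e^{o(T)}$. Define
$$
b_0=\chi\cdot\operatorname{sign}(w)\min\{K,\ \epsilon(|w|-\ell)_+\}\ \in\ C(X).
$$
Every set $B_Dx$ meets each of the sets $C^\pm_i=\{y\in V_i:b_0(y)=\pm K\}$.

Let $r$ be the least integer with $|B_r|\ge e^{3\eta T}$, and set $D'=2D+2r$. Then $|B_r|\le|B_1|e^{3\eta T}$, so
$$
e^{3\eta T}\le|B_{D'}|\le|B_D|^2|B_r|^2\le e^{6\eta T+o(T)} .
$$
The numbers promised in the proposition are
$$
M'=M+K,\qquad\epsilon'=\frac{\tau e^{-RM'}}{2dD'|B_{D'}|}.
$$
Suppose that $\lambda$ is $\epsilon'$-invariant, that $k\le D'$, and that a Borel set $C$ meets every $B_kx$. Integrating $1\le\sum_{g\in B_k}1_C\circ g$ and using \eqref{inv}, we get
\begin{equation}\label{cover}
\lambda(C)\ge\frac1{2|B_k|}.
\end{equation}

\subsection{The new patches and the heights of the plateaus}

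Let $\kappa>0$ be given. Apply the mean ergodic theorem for $\nu_j$ along a F\o lner sequence in $G$. Since $\nu_j$ has no atoms, we obtain $\kappa$-F\o lner patches $W'_j$ in different orbits such that $\lambda_j=\lambda_{W_j'}$ is $\epsilon'$-invariant and
$$
|\lambda_j(f)-\nu_j(f)|\le\tau\ \ (f\in\mathcal F),\qquad|B_rW'_j|\le2|W'_j|,\qquad|W'_j|\ge e^{3\eta T}.
$$
This gives a). Set $W'=\bigcup_jW_j'$.

In each $W'_j$ take a maximal set of points $y$ for which the sets $B_ry$ are disjoint. It has at most $2e^{-3\eta T}|W'_j|$ elements. For each such $y$ pick one point in $B_Dy\cap C_1^+$ and one in $B_Dy\cap C_1^-$, and let $Y$ be the set of all points picked. Then $\lambda_j(Y)\le4e^{-3\eta T}$. By maximality, each $z\in W'$ has elements $g_z^\pm\in B_{2r+D}$ with $g_z^\pm z\in Y\cap C_1^\pm$.

By \eqref{cover} we have $\lambda_j(C_i^\pm\setminus Y)\ge e^{-o(T)}$. For large $T$ we can therefore choose disjoint sets
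$$
Y^\pm_{jik}\subseteq(W'_j\cap C^\pm_i)\setminus Y,\qquad|Y^\pm_{jik}|=\big\lfloor e^{-2\eta T}v_{jik}|W'_j|\big\rfloor,\qquad0\le k\le N.
$$
Choose open neighbourhoods $U_z$ of the points $z\in W'\setminus Y$ so small that the sets $g^\pm_zU_z$ are disjoint from $U=\bigcup_zU_z$, and $\pm b_0>T$ on $g_z^\pm U_z$. This is possible because $Y$ and $W'\setminus Y$ are disjoint finite sets and $K>T$. Then choose a continuous $\zeta:X\to[0,1]$, equal to $1$ off $U$, such that $b=\zeta b_0$ satisfies
$$
b=\pm T+k\ \text{ on }Y^\pm_{jik},\qquad b=0\ \text{ at all other points of }W'\setminus Y .
$$
We note that
\begin{equation}\label{dense}
\text{every set $B_{D'}x$ meets both $\{b>T\}$ and $\{b<-T\}$.}
\end{equation}
Indeed, take $y\in B_Dx\cap C_1^\pm$. If $y\notin U$, then $b(y)=\pm K$. If $y\in U_z$, then $\pm b(g_z^\pm y)>T$.

\subsection{The function $H'$}

The functions $b^\pm_i=1_{V_i}\max\{\pm b,0\}$ are continuous. Set
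$$
u_\pm(x)=\max_{i\le d,\ g\in G}\big(b_i^\pm(g^{-1}x)-\epsilon\rho_i(g)\big)_+ .
$$
Since $\rho_i(g)\ge|g|-\ell$, only $g\in B_D$ contribute. So $u_\pm$ is continuous and $0\le u_\pm\le K$. Since $|\rho_i(sg)-\rho_i(g)|\le1$ for $s\in\Sigma$, we have $\|\nabla u_\pm\|\le\epsilon$. If $b^\pm_i(y)>0$, then
$$
b^\pm_i(y)-\epsilon\rho_i(g)\le\epsilon(\pm w(y)-|g|)\le\pm\epsilon w(gy).
$$
Hence $u_\pm$ vanishes where $\pm w\le0$, and so $u_+u_-=0$. Set
$$
u=u_+-u_-,\qquad H'=H+u .
$$
Then $\|H'\|_\infty\le M'$ and $\|\nabla H'-\nabla H\|\le2\epsilon$.

Fix $\beta$ with $\eta\le|\beta|\le R$. Let $c_i$ be the function which is $e^{\beta b}$ on $V_i\cap\{\beta b>0\}$ and $0$ elsewhere, and set
$$
\Phi(x)=\sum_i\sum_{a\in A_i}c_i(a^{-1}x),\qquad
\Psi(x)=\sum_i\sum_{g\in B_D\setminus A_i}c_i(g^{-1}x)e^{-|\beta|\epsilon\rho_i(g)} .
$$
At most one term of $\Phi(x)$ is non-zero. If $\beta u(x)>0$, the definition of $u_\pm$ shows that $\Phi(x)\le e^{\beta u(x)}\le\Phi(x)+\Psi(x)$. If $\beta u(x)\le0$, then $\Phi(x)=0$, because $u_+u_-=0$. In all cases,
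$$
|e^{\beta u}-1-\Phi|\le1_{\{u\ne0\}}+\Psi .
$$
Multiply by $fe^{\beta H}$, where $f\in\mathcal F$, and integrate with respect to an $\epsilon'$-invariant $\lambda\in M(X)$. In each term of $\Phi$ and $\Psi$ substitute $x=ay$ or $x=gy$. By \eqref{inv} and the definition of $\epsilon'$, the total error caused by these substitutions is at most $\tau$. Now apply \eqref{copy} to $\Phi$ and \eqref{tail} to $\Psi$. With $\gamma_i=Z_i(\beta)\lambda(c_i)$ we obtain
\begin{equation}\label{key}
\begin{split}
\lambda(fe^{\beta H'})={}&\lambda(fe^{\beta H})+\sum_i\gamma_i\,\mu_i(\beta)(f)\\
&+O\Big(\tau+\tau\sum_i\gamma_i+e^{RM}\lambda(\{u\ne0\})\Big).
\end{split}
\end{equation}

We pass to normalized measures by the following remark. Suppose that $\lambda(fe^{\beta H'})=\gamma\,(\mu(f)+O(\tau))$ for all $f\in\mathcal F$, where $\gamma>0$ and $\mu\in M(X)$. Taking $f=1$ gives $\lambda(e^{\beta H'})/\gamma=1+O(\tau)$. Since $|\lambda^{\beta H'}(f)|\le1$, it follows that $\lambda^{\beta H'}(f)=\mu(f)+O(\tau)$.

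\subsection{Proof of c)}

Let $7\eta\le|\beta|\le R$. By \eqref{dense} and \eqref{cover},
$$
\sum_i\gamma_i\ge\frac{e^{-RM}e^{|\beta|T}}{2|B_{D'}|}\ge e^{\eta T-o(T)},
$$
which exceeds $e^{RM}/\tau$ for large $T$. Then \eqref{key} becomes
$$
\lambda(fe^{\beta H'})=\sum_i\gamma_i\,\mu_i(\beta)(f)+O\Big(\tau\sum_i\gamma_i\Big),
$$
and c) follows.

\subsection{Proof of b)}

Take $\lambda=\lambda_j$. We have $\lambda_j(\{b\ne0\})\le C_0e^{-2\eta T}$ and $\{u\ne0\}\subseteq B_D\{b\ne0\}$. Since $\epsilon'\le e^{-3\eta T}$, it follows from \eqref{inv} that
\begin{equation}\label{small}
\lambda_j(\{u\ne0\})\le e^{-2\eta T+o(T)} .
\end{equation}
Since $\eta M\le\tau$, we also have
\begin{equation}\label{back}
\lambda_j(fe^{\beta H})=\nu_j(f)+O(\tau)\qquad\text{for }|\beta|\le3\eta .
\end{equation}

If $|\beta|\le\eta$, then $\lambda_j(|e^{\beta u}-1|)\le e^{\eta K}\lambda_j(\{u\ne0\})$, which by \eqref{small} is at most $\tau$ for large $T$. So b) holds with $t=1$.

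Let $\eta\le|\beta|\le R$. Only the sets $Y^\pm_{jik}$ whose sign is that of $\beta$, and the set $Y$, contribute to $\lambda_j(c_i)$. Taking the rounding in $|Y^\pm_{jik}|$ into account, we get
$$
\Big|\lambda_j(c_i)-e^{(|\beta|-2\eta)T}\sum_{k=0}^Nv_{jik}e^{k\beta}\Big|\le C_0e^{(|\beta|-3\eta)T}.
$$
Set $Q=e^{(|\beta|-2\eta)T}(1+e^\beta)^N$. For large $T$ it follows from \eqref{bern} that
$$
\sum_i|\gamma_i-QP_{ji}(\beta)|\le2\tau Q .
$$
Together with \eqref{key} and \eqref{small} this gives, again for large $T$,
$$
\lambda_j(fe^{\beta H'})=\lambda_j(fe^{\beta H})+Q\sum_iP_{ji}(\beta)\,\mu_i(\beta)(f)+O\big(\tau(1+Q)\big).
$$
If $|\beta|<3\eta$, then \eqref{back} yields b) with $t=1/(1+Q)$. If $|\beta|\ge3\eta$, then $Q\ge e^{\eta T}\ge e^{RM}/\tau$ for large $T$. The first term on the right and the error term are then both $O(\tau Q)$, and b) holds with $t=0$.

None of the lower bounds on $T$ involved $\kappa$. Hence $T$, and with it $M'$ and $\epsilon'$, can be fixed before $\kappa$ is given. \qed

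\end{document}
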